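\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\mathbf P}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Th}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{formula}[theorem]{Formula}
\theoremstyle{definition}
\newtheorem{Convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Siegel--Veech Constants by a Single Surgery]
{The Principal Boundary and the Siegel--Veech Constants:\\
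A Proof by a Single Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskin, Masur and Zorich found all configurations of parallel saddle
connections on a generic flat surface, and expressed their Siegel--Veech
constants through volumes of boundary strata. We give a short proof of their
theorem, for closed and nonclosed saddle connections and for every connected
component of every stratum.

When the volume element is weighted by $e^{-\mathrm{area}}$, the mean number
of occurrences of a configuration factors exactly over the pieces into which
it cuts the surface. Each factor is computed by one surgery, the insertion of
a band along a canonical arc. This surgery is injective, preserves measure,
and adds as little area as one likes. No estimate for the thin part of the
moduli space enters the computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
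\tableofcontents

\part*{Introduction}

\section{Flat Surfaces and Saddle Connections}
\label{s:flat}

Integrating a nonzero holomorphic $1$-form on a closed Riemann surface, one
gets charts which differ by translations. We call the result a \emph{flat
surface}. A zero of order $k$ is a cone point of angle $2\pi(k+1)$. Every flat
surface comes with a nonempty finite set $\Sigma$ of named points containing
all the zeroes; a regular point of $\Sigma$ counts as a zero of order $0$. A
\emph{saddle connection} is a geodesic segment which meets $\Sigma$ exactly in
its endpoints. The integral of the form along a path is its \emph{period}.

On a torus, counting saddle connections of length at most $L$ amounts to
counting lattice points in a disc. In higher genus the count is still
asymptotic to a multiple of $L^2$ on almost every surface \cite{Veech98,EM},
but saddle connections come in collections of homologous ones, and the
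constant depends on how the collection sits in the surface. Eskin, Masur and
Zorich \cite{EMZ} listed all the possibilities and computed all the constants.
Our purpose is to give a simpler proof of their result,
Theorem~\ref{th:main} below.

We use one classical fact about an individual surface; see
\cite[\S11]{Strebel} or \cite{MT}.

\begin{Th}[Decomposition of the horizontal foliation]
Remove from a flat surface the set $\Sigma$ and all horizontal saddle
connections. Each component of what remains is either an open cylinder filled
with closed horizontal leaves, or a domain in which every infinite horizontal
ray is dense.
\end{Th}

The other results that we quote are collected in the next section. They are
taken as known in \cite{EMZ} as well.

\section{Strata of Flat Surfaces}
\label{s:strata}

\subsection{Volume and Mass}
Let $\cH(\alpha)$ be the stratum of flat surfaces of genus $g$ whose named
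points have orders given by the list $\alpha$. The periods of a basis of
$H_1(S,\Sigma;\Z)$ are local coordinates with values in $\C^d$, where
$d=2g+|\Sigma|-1$. They define the Lebesgue measure $\nu$. For almost every
surface these periods are linearly independent over $\Q$. An automorphism of
such a surface acts trivially on homology and fixes $\Sigma$, so it is the
identity.

Write $A(S)$ for the area. If $K$ is a union of connected components of the
stratum, let $K_1$ be its unit area part. As in \cite{EMZ}, the volume element
on $K_1$ is normalized by $\Vol(K_1)=2d\cdot\nu\{S\in K: A(S)\le1\}$. This
volume is finite \cite{Masur,Veech82}. It is more convenient to work with the
\emph{mass}
$$
Z(E)=\int_E e^{-A}\,d\nu .
$$
With respect to $e^{-A}d\nu$, the area of $S$ and its unit area rescaling are
independent. The first has density proportional to $A^{d-1}e^{-A}$, and the
second is distributed according to the volume on $K_1$. In particular,
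\begin{equation}
\label{eq:mass}
Z(K)=\frac{(d-1)!}{2}\Vol(K_1),\qquad
\int_K A^{-1}e^{-A}\,d\nu=\frac{Z(K)}{d-1}.
\end{equation}

\subsection{Connected Components}
\label{ss:components}
By a \emph{symmetry} of a flat surface we mean an isometric involution with
derivative $-1$ which preserves the set $\Sigma$ and acts as $-1$ on
$H_1(S,\Sigma;\Z)$. The last condition says that the quotient is a sphere and
that $\Sigma$ is a single orbit. A symmetry is unique if it exists. The
symmetric surfaces form the loci $\cH^{hyp}(2g-2)$ and $\cH^{hyp}(g-1,g-1)$.
For $g=1$ these are the whole strata $\cH(0)$ and $\cH(0,0)$.

The index of a smooth closed curve in $S\setminus\Sigma$ is the total turning
of its tangent divided by $2\pi$. If $\alpha$ is \emph{even}, that is, has only
even entries, then the \emph{parity of the spin structure}
\begin{equation}
\label{eq:spin}
\phi(S)=\sum_{i=1}^g(\ind\lambda_i+1)(\ind\lambda_i'+1)\pmod 2
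\end{equation}
is the same for all systems of simple closed curves $\lambda_i,\lambda_i'$
representing a symplectic basis of $H_1(S;\Z)$, and is locally constant on the
stratum \cite{Johnson,KZ}. We denote by $\cH^{[\phi]}(\alpha)$ the set of
\emph{all} surfaces of parity $\phi$, symmetric or not.

\begin{Th}[M.~Kontsevich, A.~Zorich \cite{KZ}]
Let the entries of $\alpha$ be positive. The symmetric surfaces in
$\cH(\alpha)$, if there are any, form one connected component, called
hyperelliptic. For even $\alpha$ its parity is $\lfloor(g+1)/2\rfloor\bmod2$.
The remaining surfaces form at most one component if $\alpha$ is not even, and
at most one component of each parity if $\alpha$ is even. These
nonhyperelliptic components all exist, except that there are none in genus $2$
and none of even parity in genus $3$.
\end{Th}

Naming the zeroes does not change this list; see \cite{Boissy}.

\subsection{Mean and Individual Asymptotics}
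\begin{Th}[A.~Eskin, H.~Masur \cite{EM}]
Let $K$ be a connected component of a stratum. For $S\in K_1$ let $V(S)$ be a
set of periods of saddle connections, depending measurably and
$SL(2,\R)$-equivariantly on $S$. If the mean over $K_1$ of
$\#\{v\in V(S):|v|\le L\}$ equals $c\pi L^2$, then for almost every $S\in K_1$
$$
\lim_{L\to\infty}\frac{\#\{v\in V(S):|v|\le L\}}{\pi L^2}=c .
$$
\end{Th}

This theorem gives no information on the value of $c$. We use it once, after
the mean has been computed.

\section{Configurations, Their Constants, and the Method of Proof}
\label{s:statement}

From now on $\alpha$ has positive entries, $K$ is a connected component of
$\cH(\alpha)$, and $d=\dim_\C K$.

\subsection{Pieces}
\label{ss:pieces}
A \emph{piece} is a compact connected flat surface $P$ bounded by two
horizontal saddle connections of length $1$ and having no other horizontal
saddle connections. It lies above one of them, the \emph{floor}, and below the
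other, the \emph{ceiling}. The points of $\Sigma$ on the boundary are its
\emph{corners}. We shall see that there are three kinds of pieces.
\begin{itemize}
\item A \emph{slit piece} has connected boundary. Its left and right corners
have angles $2\pi(a'+1)$ and $2\pi(a''+1)$, where $a',a''\ge0$. We put
$a=a'+a''$.
\item A \emph{holed piece} has two boundary circles. The corners on the floor
and on the ceiling have angles $(2b'+3)\pi$ and $(2b''+3)\pi$, where
$b',b''\ge0$.
\item A \emph{cylinder} has two boundary circles and no interior zeroes. Both
corners have angle $\pi$, and we put $b'=b''=-1$.
\end{itemize}
The \emph{type} $t$ of a piece records its kind, its angles, and the unordered
list $\beta$ of the orders of its interior zeroes. To a type other than the
cylinder we attach a \emph{boundary stratum} $\cH(\alpha')$ and two integers:
$$
\begin{array}{l|c|c|c}
 &\alpha'&\mu&\mu^{hyp}\\ \hline
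\text{slit}&(a,\beta)&a+1&a+1\\
\text{holed}&(b',b'',\beta)&(b'+1)(b''+1)&b'+1
\end{array}
$$
Entries of $\alpha'$ equal to $0$ are kept as marked points.

\subsection{Configurations}
\label{ss:configurations}
Take all saddle connections of $S$ parallel to a given one, and orient them
the same way. If they are all homologous in $H_1(S,\Sigma;\Z)$, we call them a
\emph{collection}. They then have the same length. After a linear map which
makes their period equal to $1$, they cut $S$ into pieces $P_1,\dots,P_m$,
the ceiling of each being the floor of the next in cyclic order
(Lemma~\ref{lm:cycle}). We get a \emph{word} $(t_1,\dots,t_m)$ of types.

The corners are glued into the following \emph{newborn} zeroes of $S$. If all
the $t_j$ are slit, there are two of them, of orders
\begin{equation}
\label{eq:newborn1}
\sum_j(a_j'+1)-1\qquad\text{and}\qquad\sum_j(a_j''+1)-1,
\end{equation}
and the saddle connections join one to the other. Otherwise the saddle
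connections are closed. In that case each letter $t_k$ which is not slit,
together with the cyclically next such letter $t_l$ (possibly $t_k$ itself),
gives one zero of order
\begin{equation}
\label{eq:newborn2}
(b_k''+1)+\sum_{j\text{ between }k\text{ and }l}(a_j+2)+(b_l'+1).
\end{equation}
A word is \emph{admissible} if the newborn orders and the lists $\beta_j$
together make up $\alpha$, and each $\alpha_j'$ has even sum.

A \emph{configuration} $\cC$ is a word up to cyclic shifts and reversal, where
reversal also exchanges $a'$ with $a''$ and $b'$ with $b''$. Let $|\Gamma|$ be
the number of shifts fixing the word. Let $|\Gamma_-|=2$ if the reversed word
is a shift of the word, and $|\Gamma_-|=1$ otherwise. If $o(k,\beta)$ denotes
the number of entries of $\beta$ equal to $k$, there are
$$
n(\cC)=\prod_{k\ge1}\frac{o(k,\alpha)!}{\prod_j o(k,\beta_j)!}
$$
ways to assign the names of the zeroes to the newborn zeroes and to the pieces
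of a word. One may also make the names part of the word. For such a
\emph{named} configuration, $\Gamma$ and $\Gamma_-$ must respect the names,
and $n(\cC)=1$. Everything below applies to both versions.

\begin{Convention}
We denote by $p$ the number of letters which are not cylinders. Expressions
involving $\alpha_j'$ or $\mu_j$ run over these letters only. Collections are
counted without orientation, and $N_\cC(S,L)$ is the number of collections on
$S$ with configuration $\cC$ and length at most $L$.
\end{Convention}

These are the data of \cite{EMZ}, where $\prod_j\cH(\alpha_j')$ is called the
\emph{principal boundary} for $\cC$. The ``figure eight'' of that paper is a
slit piece in a word whose letters are not all slit. Named and unnamed
configurations are its Problems 1 and 2.

\subsection{Statement of the Theorem}
We attach the following weights to an admissible configuration. First,
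$$
W^{all}=\prod_j\mu_j\,Z(\cH(\alpha_j')).
$$
Next, if $m\le2$, all $\beta_j$ are empty, and the two corner angles of each
letter are equal, then
$$
W^{hyp}=\prod_j\mu_j^{hyp}\,Z(\cH^{hyp}(\alpha_j')),
$$
and $W^{hyp}=0$ otherwise. Finally, let $\alpha$ be even and $\phi\in\Z/2\Z$.
If some holed letter has odd $b'$, put $W^{[\phi]}=\frac12W^{all}$. If not, put
$$
W^{[\phi]}=\sum_{\phi_0+\sum_j\phi_j=\phi}\ \prod_j\mu_j\,
Z(\cH^{[\phi_j]}(\alpha_j')),
$$
where $\phi_0=0$ if the word has no cylinders, and $\phi_0=1+\sum_j(a_j'+1)$
if it has some. Now set
$$
W(\cC,K)=
\begin{cases}
W^{hyp}&K\text{ hyperelliptic},\\
W^{all}-W^{hyp}&K\text{ nonhyperelliptic, $\alpha$ not even},\\
W^{[\phi]}-W^{hyp}&K\text{ nonhyperelliptic of parity }
   \phi\equiv\lfloor\frac{g+1}2\rfloor,\\
W^{[\phi]}&K\text{ nonhyperelliptic of parity }
   \phi\not\equiv\lfloor\frac{g+1}2\rfloor.
\end{cases}
$$
For a connected stratum this turns out to be simply $W^{all}$.

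\begin{theorem}[A.~Eskin, H.~Masur, A.~Zorich \cite{EMZ}]
\label{th:main}
Let $K$ be any connected component of any stratum $\cH(\alpha)$ of genus
$g\ge2$.

\textup{(a)} On almost every $S\in K_1$ each saddle connection belongs to a
collection. The configuration of any collection is admissible.

\textup{(b)} If $\cC$ is admissible, then for almost every $S\in K_1$
\begin{equation}
\label{eq:main}
\lim_{L\to\infty}\frac{N_\cC(S,L)}{\pi L^2}=c(\cC,K):=
\frac{n(\cC)}{|\Gamma|\,|\Gamma_-|}\cdot\frac{(d-1)\,W(\cC,K)}{Z(K)} .
\end{equation}
The configuration occurs on almost every surface of $K$ if $W(\cC,K)>0$, and
on almost none if $W(\cC,K)=0$.

\textup{(c)} The neighborhood $\{S\in K_1:N_\cC(S,\epsilon)\ge1\}$ of the
principal boundary has volume
$c(\cC,K)\,\pi\epsilon^2\Vol(K_1)+o(\epsilon^2)$ as $\epsilon\to0$.
\end{theorem}

\subsection{The Method and Earlier Work}
The proof in \cite{EMZ} obtains (b) from (c). It discards the thin part of the
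neighborhood using estimates from \cite{MS,EM}, and describes the thick part
by several surgeries. The hardest one, creating a pair of holes, depends on
the choice of a long path. Controlling this choice takes a diameter estimate,
a theory of transporting holes, and a covering argument which shows that the
surgery is nearly bijective \cite[\S\S11--12]{EMZ}.

The later computations known to us, such as \cite{BG,Goujard}, follow the same
scheme. Chen and Chen \cite{CC} describe the principal boundary by twisted
differentials and treat spin and hyperelliptic structures algebraically. Chen,
M\"oller, Sauvaget and Zagier \cite[\S8]{CMSZ} recast the case of distinct
zeroes in terms of plumbing, building on \cite{EMZ}. Other collapsing
surgeries are used in \cite{MRR,Zhang} for problems in large genus, with the
constants as an input.

We never make the saddle connections short. We normalize their period to $1$
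by $SL(2,\R)$, and the constant becomes an exact product of masses of spaces
of pieces. To compute such a mass, we turn a closed surface into a piece by
inserting a band of width $1$ along an arc. The arc follows an almost
horizontal ray until it first hits a vertical segment of length $\delta$, and
then climbs that segment. The same rule finds the arc again in the piece, so
the surgery is injective. The arc may be very long, but the band has area at
most $\delta$. Since horizontal rays are dense, each piece is obtained in this
way once the parameters are small. Fatou's lemma then gives the mass, and (c)
follows from (b) by dominated convergence.

Several ingredients are borrowed. The decomposition into pieces, the insertion
of parallelograms and the index computation of Section~\ref{s:spin} come from
\cite{EMZ}. Surgery along a transverse path is developed in \cite{MZ}. Our
frames are the marked separatrices studied in \cite{Boissy}. The weight
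$e^{-A}$ is a familiar device (see, for example, \cite{Nguyen}), and the
passage to pairs (surface, saddle connection) is the classical unfolding
behind Siegel's mean value theorem. Exact identities between the constants for
cylinders were found by Vorobets \cite{Vorobets}. What we believe to be new is
the canonical arc, the resulting equality of masses
(Proposition~\ref{pr:mass}), and the interpolation between two arcs in
Lemma~\ref{lm:symmetric:band}.

\subsection{Reader's Guide}
Part 1 proves the theorem for connected strata, treating closed and nonclosed
saddle connections together. Its main step is Lemma~\ref{lm:key}. Part 2
determines the connected component in which a glued surface lies. Both parts
end with examples.

\part*{Part 1. Reduction to the Boundary Strata}

\section{Cutting a Surface into Pieces}

\subsection{The Cycle of Pieces}

\begin{lemma}
\label{lm:cycle}
Let $\gamma_1$ be a saddle connection of period $1$, and let
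$\gamma_1,\dots,\gamma_m$ be all the saddle connections homologous to it.
Their homology class is primitive. Suitably numbered modulo $m$, they cut $S$
into $m$ connected surfaces $P_j$, where $P_j$ has floor $\gamma_j$ and
ceiling $\gamma_{j+1}$.
\end{lemma}

\begin{proof}
The $\gamma_j$ are parallel, so their interiors are disjoint. Form the
connected graph with a vertex for each component of their complement and an
edge, directed upwards, for each $\gamma_j$. It is not a tree, since otherwise
$\gamma_1$ would be a boundary and have period $0$. An embedded cycle in the
graph gives a closed curve in $S\setminus\Sigma$ which crosses once each
$\gamma_j$ of the cycle and misses the others. This curve has the same
intersection number with all the $\gamma_j$. Hence the cycle contains every
edge, and all edges point the same way along it. The intersection number is
$\pm1$, so the class is primitive.
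\end{proof}

Two nonproportional integer classes have parallel periods only on a proper
real algebraic subset of a coordinate chart. So on almost every surface,
parallel saddle connections have proportional classes, and these are equal up
to sign because they are primitive. This is the first assertion of
Theorem~\ref{th:main}(a).

For a collection the surfaces $P_j$ are pieces. Conversely, any pieces
$\bP=(P_1,\dots,P_m)$ can be glued cyclically into a closed surface $S_\bP$.
Its horizontal saddle connections are the $m$ seams. They form a collection,
since consecutive ones bound a piece.

\begin{lemma}
\label{lm:kinds}
Every piece is slit, holed, or a cylinder. In a slit or holed piece every
infinite horizontal ray is dense.
\end{lemma}

\begin{proof}
Glue the floor to the ceiling and apply the decomposition theorem of
Section~\ref{s:flat}. Either the piece is a cylinder or its rays are dense.
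Consider the second case. At a corner between the floor and the ceiling, the
angle is a positive multiple of $2\pi$. At a corner between the two ends of
the floor, or of the ceiling, it is an odd multiple of $\pi$. It is not $\pi$,
for then the leaves near that boundary circle would be closed.
\end{proof}

The newborn zeroes are found by adding angles. If all pieces are slit, the left
corners are glued into one point and the right corners into another, which
gives \eqref{eq:newborn1}. Otherwise a small circle about a newborn zero goes
around the ceiling corner of $P_k$, up through the left corners of the slit
pieces that follow, around the floor corner of $P_l$, and down through the
right corners of the same slit pieces. This gives \eqref{eq:newborn2}.

\subsection{Factorization of the Mean}
Let $\cP(t)$ be the set of pieces of type $t$ with named interior zeroes, and
put $\Lambda(P)=H_1(P,\Sigma\cup\partial P;\Z)$. The triple formed by $S_\bP$,
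the union of $\Sigma$ with the seams, and $\Sigma$ gives an exact sequence
\begin{equation}
\label{eq:exact}
0\longrightarrow\Z\,[\gamma_1]\longrightarrow H_1(S_\bP,\Sigma;\Z)
\longrightarrow\bigoplus_{j=1}^m\Lambda(P_j)\longrightarrow0 .
\end{equation}

Closed surfaces with a chosen oriented saddle connection form a manifold with
period coordinates. Gluing floor to ceiling identifies $\cP(t)$ with a Borel
subset of the slice where the chosen saddle connection has period $1$. By
\eqref{eq:exact} with $m=1$, we get coordinates on this slice by taking the
periods of paths with ends in $\Sigma$ which form a basis of $\Lambda(P)$.
Changes of coordinates have the form
\begin{equation}
\label{eq:affine}
x\mapsto Bx+k,\qquad B\text{ an integer matrix with }\det B=\pm1,\quad
k\text{ an integer vector}.
\end{equation}
So the measure $\nu$ and the mass $Z$ are defined on $\cP(t)$, and also on
products of such spaces, where $A$ is the total area. A cylinder is determined
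by its twist $u\in\R/\Z$ and its height $h>0$, so
\begin{equation}
\label{eq:cylinder}
Z(\cP(\text{cylinder}))=\int_0^\infty\!\!\int_0^1e^{-h}\,du\,dh=1 .
\end{equation}

Fix a word representing $\cC$, and name its zeroes if they are not named. Put
$$
\cP_K=\Big\{\bP\in\prod_{j=1}^m\cP(t_j): S_\bP\in K\Big\},\qquad
\kappa=\frac{n(\cC)}{|\Gamma|\,|\Gamma_-|}.
$$
For $v\in\C\setminus\{0\}$ let $g_v\in SL(2,\R)$ send $1$ to $v$ and $i$ to
$iv/|v|^2$.

\begin{proposition}
\label{pr:unfold}
Let $F\ge0$ be a Borel function on $K\times\R_+$ which does not depend on the
names of the zeroes. Then
$$
\int_K\sum_{\gamma}F(S,|\gamma|)\,d\nu(S)
=\kappa\int_{\cP_K}\int_\C F(g_vS_\bP,|v|)\,dv\,d\nu(\bP),
$$
where $\gamma$ runs over the collections on $S$ with configuration $\cC$, and
$dv$ is planar Lebesgue measure.
\end{proposition}

\begin{proof}
There are $2m$ ways to choose an oriented saddle connection $\gamma_1$ in such
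a collection, and exactly $|\Gamma|\,|\Gamma_-|$ of them produce our word. The
resulting pairs $(S,\gamma_1)$ fall into $n(\cC)$ classes according to the
names of the zeroes, and these classes contribute equally. By
Lemma~\ref{lm:cycle}, the map $(v,\bP)\mapsto(g_vS_\bP,\gamma_1)$ is a
bijection from $(\C\setminus\{0\})\times\cP_K$ onto one class. In the
coordinates supplied by \eqref{eq:exact} it reads
$(v,x_2,\dots,x_d)\mapsto(v,g_vx_2,\dots,g_vx_d)$, and has Jacobian $1$.
\end{proof}

\begin{corollary}
\label{cor:mean}
For every $L>0$ the mean of $N_\cC(S,L)$ over $K_1$ equals $c\,\pi L^2$, where
$$
c=\kappa\,(d-1)\,Z(\cP_K)/Z(K).
$$
\end{corollary}

\begin{proof}
Take $F=e^{-A}\mathbf 1_{\{|\gamma|\le L\sqrt A\}}$. The left side is $Z(K)$
times the mean, and the right side is $\kappa\pi L^2\int_{\cP_K}Ae^{-A}d\nu$.
So the mean is $c\,\pi L^2$, where
\begin{equation}
\label{eq:first:moment}
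c=\frac{\kappa}{Z(K)}\int_{\cP_K}Ae^{-A}\,d\nu\ \in[0,\infty].
\end{equation}
Now take $F=e^{-A}\mathbf 1_{\{|\gamma|\le1\}}$. The right side is
$\kappa\pi Z(\cP_K)$. On the left we count collections of length at most
$A^{-1/2}$ on the unit area rescaling, and so we get
$c\,\pi\int_KA^{-1}e^{-A}d\nu$. It remains to apply \eqref{eq:mass}.
\end{proof}

Our task is now to prove that $Z(\cP_K)=W(\cC,K)$.

\section{Inserting a Band}
\label{s:band}

In this section $t$ is a slit or holed type with boundary stratum
$\cH(\alpha')$.

\subsection{The Surgery}
The horizontal separatrices divide a neighborhood of a zero of order $k$ into
$k+1$ upper and $k+1$ lower half-discs. A \emph{frame} on $X\in\cH(\alpha')$
consists of an upper half-disc $U$ at a point $z$ and a lower half-disc $D$ at
a point $w$, chosen as follows.
\begin{itemize}
\item For a holed type, $z\neq w$ are the distinguished zeroes of orders
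$b',b''$, and $U,D$ are arbitrary.
\item For a slit type, $z=w$ is the distinguished zero of order $a$, the
half-disc $U$ is arbitrary, and $D$ is obtained by turning $U$
counterclockwise through $(2a'+1)\pi$.
\end{itemize}
In both cases there are $\mu$ frames. Let $\cF(t)$ be the set of framed
surfaces without horizontal saddle connections. The last condition holds
almost everywhere, so
\begin{equation}
\label{eq:framed}
Z(\cF(t))=\mu\,Z(\cH(\alpha')).
\end{equation}

An \emph{ascending arc} on $X\in\cF(t)$ is a simple polygonal path $\rho$ (a
loop if $z=w$) which leaves $z$ inside $U$, reaches $w$ inside $D$, avoids
$\Sigma$ in between, and has strictly increasing vertical coordinate. Its
\emph{height} is the imaginary part of its period. Develop $\rho$ into the
plane and form the \emph{band} $\rho+[0,1]$, a chain of parallelograms with
horizontal sides of length $1$. Cut $X$ along $\rho$ and glue the band between
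the two banks. Call the result $X_\rho$. The bottom and the top of the band
remain free. Shrinking the horizontal segments of the band to points defines
the \emph{collapse} $f:X_\rho\to X$.

\begin{lemma}
\label{lm:band}
The surface $X_\rho$ is a piece of type $t$, and its area exceeds that of $X$
by the height of $\rho$. The collapse induces an isomorphism
$\Lambda(X_\rho)\to H_1(X,\Sigma;\Z)$ and changes periods by integers.

Conversely, let $P\in\cP(t)$ contain a band whose bottom is the floor and
whose top is the ceiling. If, apart from the ends of the floor and the
ceiling, the band is embedded and avoids $\Sigma$, then collapsing it gives a
surface $X\in\cF(t)$ with $P=X_\rho$.
\end{lemma}

\begin{proof}
No cone points are created at interior points of $\rho$. If $z\ne w$, the two
lower vertices of the band become one corner and add $\pi$ to the angle
$2\pi(b'+1)$ at $z$. The same happens at $w$. If $z=w$, the loop $\rho$ splits
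$z$ into two corners. The left one consists of a half-disc next to the floor,
the $2a'$ half-discs of $X$ between $U$ and $D$, and a half-disc next to the
ceiling. Its angle is $2\pi(a'+1)$, and similarly the right one has angle
$2\pi(a''+1)$.

Horizontal leaves are merely lengthened by $1$ at each crossing with $\rho$.
Hence a horizontal separatrix of $X$ ends in $\Sigma$ if and only if the
corresponding interior separatrix of $X_\rho$ does. These remarks prove the
first assertion and, read backwards, the converse.

After each boundary circle is shrunk to a point, $f$ becomes a map of closed
surfaces which is bijective on $\Sigma$ and whose fibers are points or
segments. It is therefore an isomorphism on homology. The period of a path
changes by $\pm1$ for each passage across the band.
\end{proof}

\subsection{A Canonical Arc}
Fix $\delta,\eta>0$. On $X\in\cF(t)$ let $I$ be the vertical segment of length
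$\delta$ descending from $w$ in $D$. Follow the ray of slope $\eta$ which
leaves $z$ in $U$ until it first meets $I$, and then go up $I$ to $w$. Let
$\cF_{\delta,\eta}$ be the Borel set of those $X$ for which $I$ meets $\Sigma$
only at its top and this recipe gives an ascending arc $\rho$ of height at
most $\delta$. Define
$$
\Phi_{\delta,\eta}:\cF_{\delta,\eta}\to\cP(t),\qquad X\mapsto X_\rho .
$$

\begin{lemma}
\label{lm:key}
\textup{(1)} The map $\Phi_{\delta,\eta}$ is injective, preserves $\nu$, and
increases the area by at most $\delta$.

\textup{(2)} Let $X\in\cF(t)$ and $P\in\cP(t)$. If $\delta$ is small enough,
and $\eta$ is small enough in terms of $\delta$, then $X$ is in the domain and
$P$ is in the image of $\Phi_{\delta,\eta}$. The thresholds may depend on $X$
and on $P$.
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1]
\fill[gray!30] (0,0)--(1.5,0)--(9,0.5)--(9,2)--(7.5,2)--(7.5,0.5)--cycle;
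\draw[dashed] (0,0) rectangle (9,0.8);
\draw[dashed] (7.5,-0.7) rectangle (9,2);
\draw (0,0)--(7.5,0.5)--(7.5,2);
\draw (1.5,0)--(9,0.5);
\draw[thick] (9,2)--(9,-0.7);
\draw[very thick] (0,0)--(1.5,0) node[midway,below]{\small floor};
\draw[very thick] (7.5,2)--(9,2) node[midway,above]{\small ceiling};
\node[right] at (9,0.9) {$\tilde I$};
\node at (8.25,-0.35) {$R$};
\node at (0.6,0.48) {$R'$};
\end{tikzpicture}
\caption{The band (shaded), developed into the plane. Its right side runs from
the end of the floor with slope $\eta$ until it first meets the vertical
segment $\tilde I$ of length $\delta$.}
\label{fig:band}
\end{figure}

\begin{proof}
(1) Let $P=\Phi_{\delta,\eta}(X)$. In $P$ draw the vertical segment $\tilde I$
of length $\delta$ descending from the right end of the ceiling, at a right
angle to it. Draw also the ray of slope $\eta$ from the right end of the
floor, in the half-disc next to the floor. Both are defined in terms of $P$
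alone.

The ray runs along the right side of the band up to the bend; see
Figure~\ref{fig:band}. The segment $\tilde I$ runs down the right side to the
bend and then continues as the lower part of $I$, which is disjoint from
$\rho$. So the bend is the first point where the ray meets $\tilde I$. Thus
$P$ determines the right side of the band, hence the band, and hence $X$ with
its frame.

Cover $\cF(t)$ and $\cP(t)$ by countably many coordinate charts. By
Lemma~\ref{lm:band}, the coordinates of $\Phi_{\delta,\eta}(X)$ are obtained
from those of $X$ by one of the countably many maps \eqref{eq:affine}. So the
domain splits into countably many Borel sets on each of which $\nu$ is
preserved. Their images are disjoint by injectivity. The bound on the area
holds because the height is at most $\delta$.

(2) Consider $X$ first. For small $\delta$ the segment $I$ meets $\Sigma$ only
at its top. The horizontal ray along the right edge of $U$ is dense, so it has
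a first intersection with $I$, at some distance $h\in(0,\delta]$ below $w$.
For small $\eta$ the ray of slope $\eta$ stays in a thin rectangle above this
horizontal segment, and first meets $I$ at the right end of the rectangle.
The resulting arc has height $h$.

Now consider $P$. For small $\delta$, the closed rectangle $R$ of height
$\delta$ hanging from the ceiling is embedded, apart from its two upper
vertices, and meets $\Sigma\cup\partial P$ only in the ceiling. Prolong the
floor to the right, at angle $\pi$, by a horizontal ray. This ray never meets
$\Sigma$, so it is dense by Lemma~\ref{lm:kinds}. It starts outside $R$,
because corner angles are at least $2\pi$. Follow it until it has crossed $R$
for the first time. In developed coordinates the floor is $[0,1]\times\{0\}$,
the ray ends at a point $(\ell+1,0)$, and
$$
R=[\ell,\ell+1]\times[h-\delta,h],\qquad 0<h\le\delta .
$$

The compact planar set $R\cup([0,\ell+1]\times\{0\})$ maps injectively to $P$,
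except that the four ends of the floor and the ceiling are identified in
pairs. Put $R'=[0,\ell+1]\times[0,h']$. For small $h'\in(0,h)$ the same is
true of $R\cup R'$, and this set contains no further points of $\Sigma$.
Indeed, the map is locally injective, and the two sectors of $R\cup R'$ at a
corner of $P$ are disjoint, since they lie at the two ends of the corner and
have total angle at most $3\pi/2$.

If $\eta\ell<h'$, then $R\cup R'$ contains the band whose right side is the
broken line through $(1,0)$, $(\ell+1,\eta\ell)$, $(\ell+1,h)$. By
Lemma~\ref{lm:band}, collapsing it gives $X\in\cF(t)$ with $P=X_\rho$. The
right side of $R$ becomes the segment $I$, and the slanted part of $\rho$
reaches $I$ for the first time at the bend. So $\rho$ is the canonical arc.
Its height is $h\le\delta$, and hence $P=\Phi_{\delta,\eta}(X)$.
\end{proof}

The last part of the proof shows that $\cH(\alpha')$ is nonempty whenever
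$\cP(t)$ is. So $\alpha'$ has even sum, which completes the proof of
Theorem~\ref{th:main}(a).

\subsection{Equality of Masses}

\begin{proposition}
\label{pr:mass}
Let $t_1,\dots,t_p$ be slit or holed types, and let
$E'\subset\prod\cF(t_j)$ and $E\subset\prod\cP(t_j)$ be Borel sets. Suppose
that for almost every $(X_j)$ and all ascending arcs $\rho_j$,
$$
(X_j)_j\in E'\iff\big((X_j)_{\rho_j}\big)_j\in E .
$$
Then $Z(E)=Z(E')$. In particular, $Z(\cP(t))=\mu\,Z(\cH(\alpha'))$.
\end{proposition}

\begin{proof}
Apply $\Phi_{\delta,\eta}$ in each factor. Let $E'_{\delta,\eta}$ be the part
of $E'$ in the domain, and $E_{\delta,\eta}$ the part of $E$ in the image. By
Lemma~\ref{lm:key}(1),
$$
Z(E_{\delta,\eta})\le Z(E'_{\delta,\eta})\le e^{p\delta}Z(E_{\delta,\eta}).
$$
Let $\eta$ and then $\delta$ tend to $0$ along sequences. By
Lemma~\ref{lm:key}(2) and Fatou's lemma,
\begin{align*}
Z(E)&\le\liminf_{\delta\to0}\liminf_{\eta\to0}Z(E_{\delta,\eta})\le Z(E'),\\
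Z(E')&\le\liminf_{\delta\to0}\liminf_{\eta\to0}Z(E'_{\delta,\eta})\le Z(E).
\end{align*}
The last assertion follows from \eqref{eq:framed}.
\end{proof}

\section{Siegel--Veech Constants. Connected Strata}
\label{s:connected}

\subsection{The Constants}
By Proposition~\ref{pr:mass} and \eqref{eq:cylinder}, the space
$\prod_{j=1}^m\cP(t_j)$ has mass $W^{all}$. So the constant $c$ of
Corollary~\ref{cor:mean} is finite for every $K$. Each collection has two
periods $\pm v$, and different collections have different directions. The
theorem of Eskin and Masur, applied to these periods, gives
$N_\cC(S,L)/\pi L^2\to c$ almost everywhere. If $c=0$, then by
Corollary~\ref{cor:mean} the function $N_\cC(\cdot,L)$ vanishes almost
everywhere for every $L$.

Thus Theorem~\ref{th:main}(b) holds for every $K$, with $Z(\cP_K)$ in place of
$W(\cC,K)$. For a connected stratum $Z(\cP_K)=W^{all}$. Converting masses into
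volumes by \eqref{eq:mass}, we get the answer in the form given in \cite{EMZ}.

\begin{formula}
\label{f:connected}
If $\cH(\alpha)$ is connected and $d_j=\dim_\C\cH(\alpha_j')$, then
$$
c=\frac{n(\cC)\prod_j\mu_j}{|\Gamma|\,|\Gamma_-|}\cdot\frac1{2^{p-1}}\cdot
\frac{\prod_j(d_j-1)!}{(d-2)!}\cdot
\frac{\prod_j\Vol(\cH_1(\alpha_j'))}{\Vol(\cH_1(\alpha))}.
$$
\end{formula}

\subsection{The Neighborhood of the Principal Boundary}
We now prove Theorem~\ref{th:main}(c) for any $K$, with the same constant $c$.
Let $T_\epsilon\subset K_1$ consist of the surfaces having two nonparallel
saddle connections of length at most $\epsilon$. Outside $T_\epsilon$ we have
$N_\cC(S,\epsilon)\le1$. So it suffices to show that the integral of
$N_\cC(S,\epsilon)$ over $T_\epsilon$ is $o(\epsilon^2)$.

Apply Proposition~\ref{pr:unfold} to the function which equals $e^{-A}$ when
$|\gamma|\le\epsilon\sqrt A$ and the unit area rescaling of $S$ is in
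$T_\epsilon$, and vanishes otherwise. Substitute $v=\epsilon\sqrt A\,\xi$. Our
integral is then at most a constant times
$$
\epsilon^2\int_{\cP_K}\int_{0<|\xi|\le1}
Ae^{-A}\,\chi_\epsilon(\bP,\xi)\,d\xi\,d\nu(\bP),
$$
where $\chi_\epsilon$ is the indicator of the event that $S_\bP$ has a saddle
connection with period $x+iy$ such that $|x|\le1/|\xi|$ and
$0<|y|\le\epsilon^2A$. A fixed surface has finitely many saddle connections of
bounded length, so $\chi_\epsilon\to0$ pointwise. The function $Ae^{-A}$ is
integrable by \eqref{eq:first:moment}, and dominated convergence finishes the
proof.

\subsection{An Example}
The volumes used in our examples are those tabulated in \cite{EMZ}; see also
\cite{EO}. By \eqref{eq:mass}, the masses of $\cH(0)$, $\cH(0,0)$, $\cH(2)$
and $\cH(1,1)$ are $\pi^2/6$, $\pi^2/3$, $\pi^4/40$ and $4\pi^4/45$.

\begin{example}{\bf Stratum $\cH(3,1)$.}
Here $d=7$ and $Z=128\pi^6/945$. A pair of homologous saddle connections
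joining the two zeroes cuts out two slit pieces, with $(a',a'')=(2,0)$ and
$(0,0)$. We have $\kappa=1$ and
$W^{all}=3\cdot\frac{\pi^4}{40}\cdot\frac{\pi^2}6$, so $c=567/1024$. For the
word made of a slit torus, a holed torus and a cylinder, we have $\kappa=1$ and
$W^{all}=\frac{\pi^2}6\cdot\frac{\pi^2}3$, so $c=315/(128\pi^2)$. Both values
agree with \cite{EMZ}.
\end{example}

\part*{Part 2. Distinguishing the Connected Components}

It remains to find the mass of $\cP_K$ when the stratum is not connected. By
Proposition~\ref{pr:mass}, it is enough to read off the component of the glued
surface from the framed surfaces $X_j$.

\section{Parity of the Spin Structure}
\label{s:spin}

Let $\alpha$ be even. Then all $\beta_j$ are even. Since each $\alpha_j'$ has
even sum, every $a_j$ is even and $b_j'\equiv b_j''\pmod 2$. By
\eqref{eq:newborn2}, all the numbers $b',b''$ in the word, including those of
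the cylinders, have a common parity $b$. In particular, if no holed letter has
odd $b'$, then all $\alpha_j'$ are even, and cylinders can occur only when all
other letters are slit.

\begin{lemma}
\label{lm:spin}
Let $S$ be glued from pieces $(X_j)_{\rho_j}$ and cylinders. Then $\phi(S)$
depends only on the word and on the framed surfaces $X_j$. If no holed letter
has odd $b'$, then $\phi(S)=\phi_0+\sum_j\phi(X_j)$. Otherwise each parity
arises from exactly half of the choices of frames on the surfaces $X_j$.
\end{lemma}

\begin{proof}
On $X_j$ choose a smooth simple arc $\sigma_j$ which leaves $z$ inside $U$,
reaches $w$ inside $D$, and avoids $\Sigma$ in between. It need not be
ascending. Its tangent points upwards at both ends, so we may define
$\ind\sigma_j$ as the integer nearest to its total turning divided by $2\pi$.
For a slit letter take a small loop running counterclockwise from $U$ to $D$,
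so that $\ind\sigma_j=a_j'+1$. Choose also simple closed curves representing a
symplectic basis of $H_1(X_j;\Z)$ and avoiding $\sigma_j$ and $\Sigma$. Let
$\psi_j$ be the sum \eqref{eq:spin} for these curves. None of these choices
involves $\rho_j$.

Perturb the whole system of curves so that it crosses $\rho_j$ horizontally,
at finitely many distinct points. Lift it to $(X_j)_{\rho_j}$ by adding a
horizontal unit segment at each crossing. Slide the ends of $\sigma_j$ to the
midpoints of the floor and the ceiling and make them vertical, keeping the end
tangents directed upwards. Indices and intersections do not change.

Add up the orders of the zeroes of $S$ using \eqref{eq:newborn1} and
\eqref{eq:newborn2}. We find that $g$ is the sum of the genera of the $X_j$ if
all letters are slit, and exceeds this sum by one otherwise. In the first case
the lifted curves form a symplectic basis, and $\phi(S)=\sum\psi_j$.

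In the second case we need one more pair. Let $\lambda$ run close to the floor
of a piece which is not slit. It goes around a corner of angle $(2b'+3)\pi$,
so $\ind\lambda=\pm(b'+1)$. Let $\lambda'$ consist of the arcs $\sigma_j$ and
of upward arcs across the cylinders. These two curves meet once and miss the
lifted bases. Therefore
\begin{equation}
\label{eq:parity}
\phi(S)=\sum_j\psi_j+b\,\Big(1+\sum_j\ind\sigma_j\Big)\pmod2 .
\end{equation}
The right side does not involve the $\rho_j$. If no holed letter has odd $b'$,
then $\psi_j=\phi(X_j)$, and we get the stated formula in both cases.

Suppose that a holed letter has odd $b'$. Replace $U$ by the next upper
half-disc, and start $\sigma_j$ with a small spiral through the angle $2\pi$
about $z$. This changes $\ind\sigma_j$ by one, so it changes $\phi(S)$ by
\eqref{eq:parity}. Hence the two parities alternate as $U$ runs through its
$b'+1$ positions.
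\end{proof}

\section{Hyperelliptic Surfaces}
\label{s:hyp}

A \emph{symmetry} of a piece is an isometric involution with derivative $-1$
which preserves $\Sigma$ and acts as $-1$ on $\Lambda(P)$. It necessarily
exchanges the floor and the ceiling. Every cylinder is symmetric.

\begin{lemma}
\label{lm:symmetric:cycle}
The surface $S_\bP$ is symmetric if and only if $m\le2$ and every $P_j$ is
symmetric.
\end{lemma}

\begin{proof}
A symmetry of $S_\bP$ permutes the horizontal saddle connections, and hence
the pieces. By \eqref{eq:exact} it acts as $-1$ on $\bigoplus\Lambda(P_j)$.
No summand is zero, so it restricts to a symmetry of each piece. It then
exchanges $\gamma_j$ and $\gamma_{j+1}$ for every $j$, which forces $m\le2$.

Conversely, for $m\le2$ the symmetries of the pieces agree along the seams.
The resulting involution acts as $-1$ on both ends of \eqref{eq:exact}. Being
an involution, it acts as $-1$ on the middle term too.
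\end{proof}

Symmetric closed surfaces fill connected components of strata. Taking $m=1$,
we see that \emph{in a continuous family of pieces of one type over an
interval, either all pieces are symmetric or none is}. Here the common length
of the floor and the ceiling may vary as well.

\begin{lemma}
\label{lm:symmetric:band}
Let $X\in\cF(t)$ have period coordinates which are linearly independent over
$\Q$, and let $\rho$ be an ascending arc. Then $X_\rho$ is symmetric if and
only if $X$ has a symmetry exchanging $U$ and $D$.
\end{lemma}

\begin{proof}
Let $\tau$ be such a symmetry of $X$. Then $\tau(\rho)$, traversed backwards,
is an ascending arc $\rho'$ for the same frame. For $s\in[0,1]$ we insert width
$s$ along $\rho$ and width $1-s$ along $\rho'$, as follows. The union
$\rho\cup\rho'$ is a finite graph with straight upward edges. Give an edge the
weight $s$, $1-s$ or $1$, according as it lies in $\rho$ only, in $\rho'$
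only, or in both. Cut along the graph and insert along each edge a
parallelogram whose horizontal width is the weight. At a vertex other than
$z,w$, the tops of the incoming parallelograms line up into a horizontal
segment, and the bottoms of the outgoing ones into a segment of the same
length. Glue these two segments. The bottoms at $z$ form a floor of length
$1$, and the tops at $w$ form a ceiling.

As in Lemma~\ref{lm:band}, we get a piece $P_s$ of type $t$ whose collapse to
$X$ is an isomorphism on homology. It depends continuously on $s$. For
$s=\frac12$ the weighted graph is invariant under $\tau$, so $\tau$ lifts to a
symmetry of $P_{1/2}$. Hence $P_1=X_\rho$ is symmetric.

Conversely, let $X_\rho$ be symmetric. Let $Q_s$ be obtained by inserting a
band of width $s\in(0,1]$ along $\rho$. Since $Q_1=X_\rho$, each $Q_s$ has a
symmetry $\tau_s$. As $s\to0$, the collapses $Q_s\to X$ distort distances by
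amounts tending uniformly to $0$. By the Arzel\`a--Ascoli theorem, a
subsequence of the $\tau_s$ converges to an isometric involution $\tau$ of $X$
with derivative $-1$ which preserves $\Sigma$. Each $\tau_s$ exchanges the
vertical segments of a fixed small length issuing from the midpoints of the
floor and the ceiling. These converge to the vertical radii of $U$ and $D$, so
$\tau$ exchanges $U$ and $D$. Finally, for $x\in H_1(X,\Sigma;\Z)$ the class
$\tau_*x+x$ has period $0$, so it vanishes. Thus $\tau$ is a symmetry.
\end{proof}

Let us count the frames for which $D=\tau(U)$. The set $\Sigma$ must be one
orbit of $\tau$, so $\beta$ is empty. For a holed type we need $b'=b''$ and
$X\in\cH^{hyp}(b',b')$. Then $U$ is arbitrary and determines $D$, which gives
$b'+1$ frames. For a slit type we need $X\in\cH^{hyp}(a)$. The involution
turns the cone at $z$ through half of its angle, that is, through $(a+1)\pi$.
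So all $a+1$ frames qualify if $a'=a''$, and none does otherwise. These counts
are the numbers $\mu^{hyp}$.

\section{Siegel--Veech Constants. All Components}

\subsection{End of the Proof}
The space of cylinders is connected and has mass $1$, so the cylinders affect
neither the component of $S_\bP$ nor the mass. Apply
Proposition~\ref{pr:mass} to the remaining pieces. The set of all $\bP$ has
mass $W^{all}$. By Lemma~\ref{lm:spin}, those for which $S_\bP$ has parity
$\phi$ have mass $W^{[\phi]}$. By Section~\ref{s:hyp}, those for which $S_\bP$
is symmetric have mass $W^{hyp}$.

By the classification in Section~\ref{ss:components}, the component $K$
consists of the symmetric surfaces, or of the nonsymmetric ones, or of the
nonsymmetric ones of a given parity. In each case we get
$Z(\cP_K)=W(\cC,K)$. Together with Section~\ref{s:connected}, this proves
Theorem~\ref{th:main}.\qed

\subsection{Examples}

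\begin{example}{\bf Stratum $\cH(4)$.}
Take the word with one holed letter, $b'=b''=1$. Here $d=6$ and
$\kappa=\frac12$. Of the four frames on a surface in $\cH(1,1)$, two give each
parity. Two give symmetric surfaces, and these are even. So
$W(\cC,K)=2\cdot4\pi^4/45$ for both components. The masses of $\cH^{hyp}(4)$
and $\cH^{odd}(4)$ are $\pi^6/112$ and $2\pi^6/81$. The constants are
$448/(9\pi^2)$ and $18/\pi^2$.
\end{example}

\begin{example}{\bf Component $\cH^{even}(6)$.}
Take the word with one holed letter, $b'=b''=2$. Here $d=8$,
$\kappa=\frac12$, and $Z(K)=256\pi^8/6075$. The glued surface is even exactly
when $X$ lies in $\cH^{hyp}(2,2)$, which has mass $4\pi^6/105$. Three of the
nine frames lead to $\cH^{hyp}(6)$. So $W(\cC,K)=6\cdot4\pi^6/105$ and
$c=1215/(64\pi^2)$.
\end{example}

These values agree with those of \cite{EMZ}.

\begin{remark}
Formula \eqref{eq:main} replaces the case-by-case formulae of \cite{EMZ}. Two
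points deserve attention when comparing it with the arXiv text of that paper.
In its last formula, the hyperelliptic term is to be subtracted only when the
parities agree, as is done in its examples. In its special formula for
$\cH^{nonhyp}(g-1,g-1)$ with distinct zeroes and $p\ge3$, the factor $1/2$
should read $1/2^{p-1}$, as in its general formula.
\end{remark}

\end{document}
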